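\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Incontestable Assignments with Complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A school assignment is incontestable if no student can prove, from the admissions rules and her own placement, that she belongs to a blocking pair. We identify the largest domain of admissions rules on which this requirement is compatible with efficiency and group strategy-proofness. It consists of the \emph{roll-call rules}: a school calls names one at a time, in an order that may depend on earlier answers, and admits each applicant it calls until it is full. These rules include every capacity-filling path-independent choice function, as well as complementarities under which stable assignments do not exist. For all of them, an extension of Top Trading Cycles is efficient, group strategy-proof and incontestable, and it also withstands joint complaints. Any other consistent rule makes the three properties incompatible in some market whose remaining schools use sibling priorities. If incentives are set aside, an efficient incontestable assignment exists under arbitrary consistent rules and can be found in polynomial time.
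\end{abstract}

\section{Introduction}

A school district would like its assignment to be efficient, to rest on truthful reports, and to survive appeals. If surviving appeals means stability, these goals conflict even when each school has a single priority list. When admissions rules treat some students as complements, a stable assignment may not exist at all.

\citet{DHV} point out that an appeal needs evidence, and that a student usually cannot cite other students' placements. They call an assignment \textit{incontestable} if no student can establish that she blocks it. They show that stable mechanisms and their Pareto improvements are incontestable, and that Top Trading Cycles (TTC) is incontestable under responsive priorities. Their model allows general choice functions, but these results need either a stable assignment or one priority list per school. It was therefore not known whether incontestable assignments exist where stability fails, or for which admissions rules a district can meet all three goals. They also ask what happens when students pool their evidence.

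This paper answers the first two questions, with group strategy-proofness as the incentive requirement. The mechanism we construct is also immune to pooling by students who all have a claim to make.

An example shows what is at stake. School $s$ has two seats and ranks four students in the order $i,k,\ell,j$. Student $j$ is $i$'s sibling, and moves up to second place whenever $i$ is a candidate. School $t$ has one seat and ranks $j$ first and $i$ second. Writing $s_0$ for being unassigned, preferences are
\[
t\succ_i s\succ_i s_0,\qquad s\succ_j t\succ_j s_0,\qquad
s\succ_k s_0\succ_k t,\qquad s\succ_\ell s_0\succ_\ell t.
\]
No assignment is stable. If $i$ is at $t$, then $j$ must be at $s$, where she has lost her sibling priority, so $k$ or $\ell$ blocks. If $i$ is not at $t$, then she must be at $s$, and so must $j$, so $i$ blocks with $t$.

Now let $i$ trade her claim to $s$ for $j$'s claim to $t$, and give the other seat at $s$ to $k$. The result is efficient. Student $\ell$ does block with $s$, but she cannot prove it: for all she knows, $s$ has enrolled $i$ and $k$. The district can defend the assignment because $s$ has applied its admissions rule to the students whose \textit{claims} were used, and not to the students who enrolled.

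Our first result (Theorem~\ref{thm:exist}) shows that existence is never a problem. As long as choice functions are consistent, an efficient and incontestable assignment exists, whatever the complementarities, and it can be computed in polynomial time.

Incentives do restrict the admissions rules. We say that a school uses a \textit{roll-call rule} if it calls students one at a time and admits each called student who is an applicant, until its seats are gone. The next name may depend on which of the earlier names were applicants. School $s$ in the example uses such a rule, and so does every school with a consistent and substitutable choice function (Proposition~\ref{prop:subs}). Our second result (Theorem~\ref{thm:ttc}) extends TTC to this domain. The mechanism is efficient, group strategy-proof and incontestable. No group of students can all obtain a valid complaint by pooling their placements, even if the district publishes each school's enrollment and the list of unassigned students.

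Our third result (Theorem~\ref{thm:max}) is the converse. Take any consistent choice function that is not a roll-call rule. There is a market in which one school uses it, the others use priority lists with at most a sibling provision like the one above, and \textit{no} mechanism is efficient, group strategy-proof and incontestable. Roll-call rules thus play the role for appeal-proof efficient assignment that substitutability plays for stability, and they form a strictly larger class.

\bigskip

\noindent\textbf{Related literature}\qquad
Incontestability and high-priority sets are due to \citet{DHV}. Their proof that TTC is incontestable defends the outcome with the students to whom schools have pointed, and we use the same device. \citet{CHO} study appeals from a different angle, as a second stage that changes students' reports.

TTC originates with \citet{SS} and was adapted to school choice by \citet{AS}. Versions exist for reserves and quotas \citep{HYY,AG} and for M-convex distributional constraints \citep{Suzuki}. We know of none that covers all substitutable choice functions. Our mechanism is a multi-seat relative of the hierarchical exchange rules of \citet{Papai}, and its incentive properties follow from familiar arguments \citep{Roth,Papai}. What is new is the link between the inheritance of seats and a school's choice function. \citet{PU} show that efficient and group strategy-proof mechanisms are governed by control rights when each object has one copy. Our converse needs a result in this spirit for schools with several seats, which we prove directly (Lemma~\ref{lem:owner}).

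The paper also relates to work on complementarities. Maximal-domain theorems show how little of them stability can tolerate \citep{HM,HK}. Existence can be restored by adjusting capacities \citep{NV} or by passing to large markets \citep{CKK}. \citet{Rios} and \citet{Aziz} study matching with siblings. We keep the market finite and the capacities exact. Complementarities enter only through schools' rules, and each student cares only about her own school.

Finally, a roll-call rule selects the best feasible set under a conditionally lexicographic preference, a notion from artificial intelligence \citep{Booth}. \citet{CF} study TTC when the \textit{traders} have such preferences. Here they describe the schools, and are derived from the axioms. Roll-call rules are more general than slot-specific priorities \citep{KS}, which do not cover all capacity-filling path-independent rules \citep{CY}.

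\bigskip

Section~\ref{sec:model} sets out the model and Section~\ref{sec:exist} deals with existence. Section~\ref{sec:ttc} introduces roll-call rules and the mechanism, and Section~\ref{sec:max} shows that the domain cannot be enlarged. Section~\ref{sec:concl} concludes. The Appendix contains all proofs.

\section{The model}\label{sec:model}

\subsection{School choice problems}

A \textbf{market} consists of a finite set $I$ of students, a finite set $S$ of schools, and a choice function $C_s$ for each school, with $C_s(A)\subseteq A$ for all $A\subseteq I$. The null school $s_0\in S$ chooses every applicant. The other schools are called \textit{real}. The capacity of $s$ is $q_s=\max_A|C_s(A)|\geq1$. As in \citet{DHV}, we assume throughout that $C_s(A)=A$ whenever $|A|\leq q_s$.

A choice function $C$ is \textbf{consistent} if $C(A)\subseteq B\subseteq A$ implies $C(B)=C(A)$. It is \textbf{substitutable} if $i\in C(A)$ and $i\in B\subseteq A$ imply $i\in C(B)$. The two properties together are known as path independence. It is \textbf{responsive} if it chooses the highest applicants in a fixed order, up to capacity. A consistent choice function with capacity $q$ fills its capacity:
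\begin{equation}\label{eq:fill}
|C(A)|=\min\{q,|A|\}.
\end{equation}
Otherwise there would be a set $B$ of size $\min\{q,|A|\}$ with $C(A)\subsetneq B\subseteq A$, and $C(B)=B$ would contradict consistency.

\medskip

\noindent\textbf{Assignments:}
Each student $i$ has a strict preference $\succ_i$ over $S$. An assignment $\mu$ gives each student a school $\mu(i)$, so that the set $\mu(s)$ of students at $s$ has at most $q_s$ members. It is \textbf{efficient} if no assignment makes some student better off and none worse off. School $s$ \textbf{rejects $i$ at $\mu$} if $i\notin C_s(\mu(s)\cup\{i\})$. The pair $(i,s)$ blocks $\mu$ if $s\succ_i\mu(i)$ and $s$ does not reject $i$ at $\mu$. An assignment with no blocking pair is \textbf{stable}.

\medskip

\noindent\textbf{Mechanisms:}
A mechanism for a market maps each preference profile to an assignment. It is efficient, or incontestable, if all its outcomes are. It is \textbf{strategy-proof} if no student can gain by misreporting. It is \textbf{group strategy-proof} if no group can misreport so that all its members are weakly better off and one is strictly better off.

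\subsection{Complaints}

Choice functions are public. The evidence that a student may use against an assignment $\mu$ is described by the set $\E$ of assignments that it does not rule out. Student $i$ has a \textbf{legitimate complaint given $\E$} if, at each $\nu\in\E$, some school that she prefers to $\mu(i)$ does not reject her. For a group $G\subseteq I$, let
\begin{align*}
\E_G&=\{\nu:\ \nu(j)=\mu(j)\text{ for all }j\in G\},\\
\E_G^+&=\{\nu\in\E_G:\ \nu(s_0)=\mu(s_0)\text{ and }|\nu(s)|=|\mu(s)|\text{ for all }s\}.
\end{align*}
The first set describes what the members of $G$ can establish by sharing their placements. The second adds public enrollment figures and the list of unassigned students.

\begin{definition}
An assignment is \textbf{incontestable} if no student $i$ has a legitimate complaint given $\E_{\{i\}}$. It is \textbf{joint-complaint-proof} if there is no nonempty group $G$ all of whose members have a legitimate complaint given $\E_G$.
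\end{definition}

The first notion is the one that \citet{DHV} call $\Pi^C$-incontestability when applied to mechanisms. It implies that no complaint arises when students know less about the choice functions. In the second notion, each member of the group must have a claim of her own. If one claim were enough, the group $I$ would reveal the whole assignment and we would be back to stability.

\begin{example}
Schools $s$ and $t$ have one seat each. School $s$ ranks the students $j,i,k,\ell$ and school $t$ ranks them $i,j,\ell,k$. Students $i$ and $k$ find only $s$ acceptable, while $j$ and $\ell$ find only $t$ acceptable. Assigning $k$ to $s$ and $\ell$ to $t$ is efficient. It is incontestable, since $i$ cannot rule out that $j$ is at $s$, and $j$ cannot rule out that $i$ is at $t$. It is not joint-complaint-proof, since $i$ and $j$ both have a complaint once they share their placements.
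\end{example}

A set of schools $T$ is a \textbf{high-priority set} for $i$ if there is no assignment at which every school in $T$ rejects $i$. Supersets of high-priority sets are high-priority, and the empty set is not. The next lemma restates Corollary~3 of \citet{DHV} for a single assignment.

\begin{lemma}\label{lem:hp}
An assignment $\mu$ is incontestable if and only if, for each student $i$, the set $\{s:s\succ_i\mu(i)\}$ is not a high-priority set for $i$.
\end{lemma}

An incontestable assignment therefore gives each student a school at least as good as the worst member of any of her high-priority sets.

\section{Efficient incontestable assignments}\label{sec:exist}

\begin{theorem}\label{thm:exist}
Suppose that all choice functions are consistent. At every preference profile there is an efficient and incontestable assignment. One can be computed in polynomial time, counting each evaluation of a choice function as one step.
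\end{theorem}

The reason is that a set of schools cannot be high-priority for more students than it has seats. If it were, we could let these schools choose in turn among those students. Someone would be left over, and by consistency all the schools would reject her. Hall's theorem then shows that the students' guarantees can be honored together. Consistency cannot be dropped.

\begin{example}
There are three students and two one-seat schools, which every student prefers to $s_0$. From a pair, each school chooses $1$ over $2$, $2$ over $3$, and $3$ over $1$. Each student can be turned away by only one other student, who cannot be at both schools. The two schools thus form a high-priority set for all three students, and no assignment is incontestable.
\end{example}

\section{Roll-call rules and Top Trading Cycles}\label{sec:ttc}

\subsection{Roll-call rules}

A \textit{calling procedure} specifies the first student to be called and, after any sequence of calls and answers (``present'' or ``absent''), which of the students not yet called comes next. Given a capacity $q\leq|I|$ and a set of applicants $A$, the procedure is run with the members of $A$ present and everyone else absent. Each student who answers ``present'' is chosen. The run ends when $q$ students have been chosen or everyone has been called.

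\begin{definition}
A choice function is a \textbf{roll-call rule} if it is obtained in this way from some calling procedure.
\end{definition}

Roll-call rules are consistent, because an applicant who is not chosen is never called. Responsive rules are those whose order of calls is fixed. A \textbf{sibling rule} is given by a priority order and a set $N$ of students, the siblings of the student $y$ with the highest priority. The school calls $y$ first. If she is present, it calls the members of $N$ and then the others, each group in priority order. If she is absent, it follows the priority order. Taking $N=\varnothing$ gives the responsive rules. The sibling rule in the Introduction is not substitutable, since $j$ is chosen from $\{i,j,k,\ell\}$ but not from $\{j,k,\ell\}$.

\begin{proposition}\label{prop:subs}
Every consistent and substitutable choice function is a roll-call rule. It has a calling procedure that needs one evaluation of the choice function per call.
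\end{proposition}

Not all complementarities are covered.

\begin{example}\label{ex:pairs}
A school with two seats faces four students $a,b,x,y$. It chooses $\{a,b\}$ when both apply, and $\{x,y\}$ from the other two sets of three applicants. This rule is consistent. The first student called by a roll-call rule is never rejected, whereas here each student is rejected from some set. So this is not a roll-call rule.
\end{example}

\subsection{The mechanism}

Fix a calling procedure for each real school. The \textbf{roll-call TTC} algorithm keeps track of the remaining students and, for each real school $s$, of the set $P_s$ of students who have \textit{paid for} a seat at $s$. At the start all students remain and each $P_s$ is empty. A real school is \textit{open} if $|P_s|<q_s$, and $s_0$ is always open. The following steps are repeated until no student remains.

\begin{itemize}
\item[\textit{(i)}] Each remaining student points to her favorite open school.
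\item[\textit{(ii)}] Each open real school $s$ runs its calling procedure. It counts the members of $P_s$ as present and all other students who have left as absent. It stops at the first remaining student it calls, and points to her.
\item[\textit{(iii)}] One cycle is cleared, where a student pointing to $s_0$ counts as a cycle by herself. Each student in the cycle leaves with a seat at the school she points to. Each real school $s$ in the cycle adds the student it points to to $P_s$.
\end{itemize}

Under responsive priorities this is the usual TTC. In the example of the Introduction, $s$ points to $i$ and $t$ points to $j$, and these two students trade. School $s$ then counts $i$ as present, because she paid for its seat, and $j$ as absent, because she paid for a seat at $t$. It points next to $k$.

\begin{theorem}\label{thm:ttc}
Suppose that every real school uses a roll-call rule. The outcome of roll-call TTC does not depend on the order in which cycles are cleared, and the mechanism is efficient and group strategy-proof. At every preference profile, each nonempty group $G$ has a member with no legitimate complaint given $\E_G^+$. In particular, the outcome is incontestable and joint-complaint-proof.
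\end{theorem}

The two features of a roll call serve different purposes. A called student's admission does not depend on the students called after her. A school can therefore keep pointing to her whatever they do, which gives the incentive properties. And when the school closes, the students who paid for its seats form a completed roll call, which would turn away everyone who remains. Placing the payers in the seats they paid for gives an assignment that the remaining students cannot rule out, even together.

Each school makes at most $|I|$ distinct calls. By Proposition~\ref{prop:subs}, the algorithm therefore runs in polynomial time for all consistent and substitutable choice functions.

\section{The maximal domain}\label{sec:max}

Let $C$ be a choice function on $I$. An \textbf{extension} of $C$ to a larger set of students puts the new students last. From a set $A$, it chooses $C(A\cap I)$ and fills any seats left with new applicants, in a fixed order. Extensions preserve capacity and consistency.

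\begin{theorem}\label{thm:max}
Let $C$ be a consistent choice function that is not a roll-call rule. There is a market in which one school uses an extension of $C$, every other real school uses a sibling rule, and no mechanism is efficient, group strategy-proof and incontestable.
\end{theorem}

The theorem concerns all mechanisms, and not only those based on trading cycles. Together with Theorem~\ref{thm:ttc}, it gives a characterization.

\begin{corollary}
Let $\mathcal D$ be a class of consistent choice functions, on arbitrary finite sets of students, that contains the sibling rules and is closed under extensions. The following are equivalent:
\begin{itemize}
\item[\textit{(a)}] Every market with choice functions in $\mathcal D$ has an efficient, group strategy-proof and incontestable mechanism.
\item[\textit{(b)}] Every such market has an efficient, group strategy-proof and joint-complaint-proof mechanism.
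\item[\textit{(c)}] Every member of $\mathcal D$ is a roll-call rule.
\end{itemize}
\end{corollary}

The proof of Theorem~\ref{thm:max} sets two requirements against each other. Efficiency and group strategy-proofness force the next seat at a school to have an \textit{owner}, a student who gets it on request wherever the others go. Incontestability forces the school to follow $C$ whenever it has exactly one candidate too many. The owner must then be someone whom $C$ never rejects, and so she can be called first. Repeating the argument produces a roll call. For the school in Example~\ref{ex:pairs}, no student can be the first owner.

The sibling rules are needed for the second requirement. They let a student prove that if certain rivals are not holding seats elsewhere, then she herself would be admitted elsewhere. Responsive priorities at the other schools would not be enough.

\begin{proposition}\label{prop:one}
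Suppose that one real school has an arbitrary consistent choice function and all other real schools are responsive. Then there is an efficient, group strategy-proof and incontestable mechanism.
\end{proposition}

So a district can always accommodate one exceptional school when the others have simple priority lists. The obstacle in Theorem~\ref{thm:max} comes from the interaction of complementarities at different schools.

\section{Conclusion}\label{sec:concl}

Limits on the evidence available in appeals do more than reconcile efficiency with priorities. They remove the existence problem that complementarities create for stability. When group strategy-proofness is required as well, the admissions rules that can be allowed are exactly those that can be carried out as a roll call, and for these a single mechanism also withstands joint complaints.

Theorem~\ref{thm:max} is a maximal-domain result. It uses a large market built for the purpose, and particular markets outside the domain may admit good mechanisms, as Proposition~\ref{prop:one} shows. Two questions remain open. We do not know whether the domain grows if only individual strategy-proofness is required. Nor do we know whether the assignments in Theorem~\ref{thm:exist} can always be chosen to be joint-complaint-proof.

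\appendix

\section{Proof of Theorem \ref{thm:exist}}

\begin{proof}[Proof of Lemma~\ref{lem:hp}]
Let $U=\{s:s\succ_i\mu(i)\}$. If $U$ is high-priority for $i$, she has a legitimate complaint by definition. Otherwise all schools in $U$ reject $i$ at some assignment $\nu$. Then $s_0\notin U$ and $\nu(i)\notin U$, since no school rejects a student it holds. Keep the sets $\nu(s)$ for $s\in U$, place $i$ at $\mu(i)$, and place everyone else at $s_0$. This assignment is in $\E_{\{i\}}$, and all schools in $U$ reject $i$ at it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For each student $i$ we maintain a nonempty initial segment $A_i$ of her ranking, such that $A_i$ without its last school is not high-priority for $i$. At the start, $A_i$ contains only her first choice.

Suppose that no assignment has $\mu(i)\in A_i$ for all $i$. By the theorem of \citet{Hall}, there is a set of students $X$ with $|X|>\sum_{s\in T}q_s$, where $T=\bigcup_{i\in X}A_i$. Since $q_{s_0}=|I|$, we have $s_0\notin T$. Let the schools in $T$ choose in turn, each from the members of $X$ not yet chosen, and let $J_s$ be the choice of $s$. Some $i\in X$ is never chosen. She was available to each $s\in T$, so consistency gives $C_s(J_s\cup\{i\})=J_s$. The sets $J_s$ are disjoint, so $T$ is not high-priority for $i$, and neither is $A_i\subseteq T$. Add her next school to $A_i$ and repeat.

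After at most $|I||S|$ repetitions, some assignment has $\mu(i)\in A_i$ for all $i$. Among these, choose one that minimizes the sum of the students' ranks. It is incontestable by Lemma~\ref{lem:hp}. It is efficient, because a Pareto improvement would keep each student in $A_i$ and lower the sum. Each repetition needs one bipartite matching computation and at most $|S|$ evaluations of choice functions. The last step is a minimum-cost matching problem.
\end{proof}

\section{Proof of Proposition \ref{prop:subs}}

Let $C$ be a consistent choice function with capacity $q$. A \textit{stage} is a pair $(P,R)$ of disjoint sets of students such that $|P|<q$, $R\neq\varnothing$, and
\begin{equation}\label{eq:stage}
P\subseteq C(A)\quad\text{whenever}\quad P\subseteq A\subseteq P\cup R.
\end{equation}
A student $a\in R$ is \textit{undisputed} at this stage if $a\in C(A)$ whenever $P\cup\{a\}\subseteq A\subseteq P\cup R$.

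\begin{lemma}\label{lem:stage}
If every stage has an undisputed student, then $C$ is a roll-call rule.
\end{lemma}

\begin{proof}
Start from $(\varnothing,I)$. At a stage $(P,R)$, call an undisputed student $a$. Move to $(P\cup\{a\},R\setminus\{a\})$ if she is present, and to $(P,R\setminus\{a\})$ if she is absent. Both pairs satisfy \eqref{eq:stage}, so the procedure continues until $|P|=q$ or $R=\varnothing$. When it is run on a set $A$, we have $P\subseteq A\subseteq P\cup R$ throughout, and so $P\subseteq C(A)$. At the end either $|P|=q$ or $A=P$. In both cases $C(A)=P$.
\end{proof}

Now let $C$ be substitutable as well, and let $(P,R)$ be a stage. By \eqref{eq:fill}, $C(P\cup R)$ has more than $|P|$ members, so it contains a student in $R$. By substitutability she is undisputed. Lemma~\ref{lem:stage} gives the proposition. \qed

\section{Proof of Theorem \ref{thm:ttc}}

A student's \textit{menu}, given the others' reports, is the set of schools she can obtain by some report. A mechanism is strategy-proof if and only if each student always receives the school in her menu that she ranks highest. It is \textit{non-bossy} if a change in one student's report that leaves her school unchanged leaves the whole assignment unchanged. The following lemma is due to \citet{Papai}. We include the proof because our schools have several seats.

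\begin{lemma}\label{lem:gsp}
A mechanism is group strategy-proof if and only if it is strategy-proof and non-bossy.
\end{lemma}

\begin{proof}
If a change in $i$'s report changes $j$'s school but not her own, then $\{i,j\}$ can gain by misreporting at one of the two profiles. This proves the ``only if'' part.

Conversely, let the mechanism be strategy-proof and non-bossy. Let $\mu$ be the truthful outcome, and let a group $G$ obtain by misreporting an outcome $\mu'$ that all its members weakly prefer. For $i\in G$, let $\succ_i''$ be $\succ_i$ with $\mu'(i)$ moved to the top. Replacing the misreports by the reports $\succ_i''$, one at a time, leaves the outcome at $\mu'$. Replacing the true preferences by the reports $\succ_i''$, one at a time, leaves the outcome at $\mu$, because $\mu'(i)$ is either $\mu(i)$ or outside $i$'s menu. Hence $\mu=\mu'$.
\end{proof}

The next lemma is also used in Appendix~\ref{app:one}. A \textit{pointing algorithm} moves through states, beginning with one that does not depend on preferences. A state determines the remaining students, the seats left, and the remaining student to whom each open real school points. Students point to their favorite open school and cycles are cleared one at a time, as in Section~\ref{sec:ttc}. The next state depends only on the current state and the cycle cleared. Consider two conditions.

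\begin{itemize}
\item[(A1)] If a school and the student it points to are both outside the cleared cycle, the school still points to her in the next state.
\item[(A2)] Clearing two disjoint cycles in either order leads to the same state.
\end{itemize}

\begin{lemma}\label{lem:point}
Under (A1) and (A2), the outcome of a pointing algorithm does not depend on the order in which cycles are cleared, and the mechanism is efficient and group strategy-proof.
\end{lemma}

\begin{proof}
As long as a student remains, there is a cycle. Distinct cycles are disjoint, since each student and each school points to only one place. When one cycle is cleared, any other is still a cycle: its schools keep their seats and, by (A1), their pointers, and no school reopens. We now use induction on the number of remaining students. Two runs from the same state that begin with different cycles can each be continued by clearing the other cycle. By (A2) they then reach the same state, having assigned the same seats. By the induction hypothesis, the two runs have the same outcome.

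Fix a student $i$ and the others' reports. Clear cycles that do not contain $i$ until there are none. This can be done without using $i$'s report. In the resulting state, the path that starts at any open real school leads to $i$, since otherwise it would lead to a cycle without her. So whichever open school she points to, she is in a cycle, and this cycle is determined by that school. She therefore receives her favorite school in a set that does not depend on her report, and the outcome depends on her report only through the school she receives. The mechanism is strategy-proof and non-bossy, and Lemma~\ref{lem:gsp} applies.

Finally, suppose the outcome admits a Pareto improvement, and take the first cycle containing a student who gains. She moves to a school that was filled by students from earlier cycles. These students neither gain nor lose, so they keep their schools, and the capacity is exceeded. This is a contradiction.
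\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ttc}]
A state of roll-call TTC consists of the remaining students and the sets $P_s$. An open real school counts fewer than $q_s$ students as present, so its procedure does reach a remaining student. Condition (A2) is immediate.

Once a student has left, whether she belongs to $P_s$ never changes. So after a cycle is cleared, $s$ repeats the calls it made before. It makes further calls only if the student it pointed to has left. This gives (A1), and Lemma~\ref{lem:point} gives order independence, efficiency and group strategy-proofness.

The same observation shows that $s$ has called every member of $P_s$. When $s$ gives away its last seat, its calls therefore form a complete run in which exactly the $q_s$ members of $P_s$ are present, and every student called has left. If $i$ still remains at that point, the run on $P_s\cup\{i\}$ is the same, so
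\begin{equation}\label{eq:closed}
C_s(P_s\cup\{i\})=P_s.
\end{equation}

Let $\mu$ be the outcome, and number the cycles in the order in which they are cleared. Fix a nonempty group $G$, let $r$ be the first cycle that meets $G$, and let $i\in G$ belong to it. Define $\nu$ as follows. Each student in a cycle before $r$ is placed at the school she paid for, or at $s_0$ if she left for $s_0$. Every other student is placed as in $\mu$. This only permutes real seats within cycles and does not move any member of $G$. So $\nu$ is an assignment in $\E_G^+$.

If $s\succ_i\mu(i)$, then $s$ closed before cycle $r$. Hence $\nu(s)=P_s$, and $s$ rejects $i$ at $\nu$ by \eqref{eq:closed}. So $i$ has no legitimate complaint given $\E_G^+$. Since $\E_G^+\subseteq\E_G$, she has none given $\E_G$ either.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}

Let $C$ be defined on $I$, with capacity $q$, and let $m=|I|$. By Lemma~\ref{lem:stage}, some stage $(P,R)$ has no undisputed student. So each $a\in R$ is rejected from some set $A_a$ with $P\cup\{a\}\subseteq A_a\subseteq P\cup R$. Let $Q_a=C(A_a)\cup\{a\}$. By \eqref{eq:fill}, \eqref{eq:stage} and consistency,
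\begin{equation}\label{eq:Q}
|Q_a|=q+1,\qquad P\subseteq Q_a\subseteq P\cup R,\qquad C(Q_a)=Q_a\setminus\{a\}.
\end{equation}
Since $|P|<q$, the set $C(Q_a)$ contains some $b\in R$, and $Q_b\neq Q_a$. Hence $m\geq q+2\geq3$.

\subsection{The market}

For each $y\in I$, add a set $N_y$ of $m-1$ new students. The members of $I$ and of the sets $N_y$ are the \textit{main students}. The \textit{public schools} are the following.

\begin{itemize}
\item School $s$ uses an extension of $C$.
\item For each $y\in I$, school $d_y$ has $m$ seats and uses a sibling rule. Its priority order has $y$ first, then $I\setminus\{y\}$, then $N_y$, then everyone else. The siblings of $y$ are the members of $N_y$.
\item For distinct $y,k\in I$, school $e_{yk}$ has $m-2$ seats and is responsive. Its priority order has $I\setminus\{y,k\}$ first, then $N_y$, then everyone else.
\end{itemize}

Let $K$ be the number of ways to give each main student an ordered, possibly empty, list of distinct public schools. For each school $w\in\{s\}\cup\{d_y:y\in I\}$, add a set $Z_w$ of $mK+2$ further students. Finally, each student $i$ in the market has a \textit{private school} $h_i$, which has one seat, is responsive, and ranks $i$ first.

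\begin{lemma}\label{lem:guar}
The following sets are high-priority.
\begin{itemize}
\item[\textit{(a)}] $\{h_i\}$ for $i$, $\{d_y\}$ for $y$, and $\{e_{yk}\}$ for each member of $I\setminus\{y,k\}$.
\item[\textit{(b)}] $\{d_y,e_{yk}\}$ for each $n\in N_y$.
\item[\textit{(c)}] $\{s\}\cup\{d_y:y\in I\setminus Q\}$ for each $x\in C(Q)$, where $Q\subseteq I$ and $|Q|=q+1$.
\end{itemize}
\end{lemma}

\begin{proof}
In \textit{(a)}, the school never rejects the student.

For \textit{(b)}, suppose that both schools reject $n$ at $\nu$. Then $y\notin\nu(d_y)$, since $d_y$ has room for $y$ and all her siblings. So both schools are full, and hold only members of $(I\setminus\{y\})\cup(N_y\setminus\{n\})$. They have $2m-2$ seats, but this set has only $2m-3$ members.

For \textit{(c)}, suppose that each $d_y$ with $y\in I\setminus Q$ rejects $x$ at $\nu$. When $y$ is absent, $d_y$ has room for all of $I\setminus\{y\}$. So $\nu(y)=d_y$ for each such $y$. The set $(\nu(s)\cup\{x\})\cap I$ is therefore contained in $Q$. It either equals $Q$ or has at most $q$ members. In both cases $s$ chooses $x$.
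\end{proof}

Suppose, toward a contradiction, that $\varphi$ is an efficient, group strategy-proof and incontestable mechanism for this market. By Lemma~\ref{lem:gsp}, it is strategy-proof and non-bossy.

We say that student $i$ submits the \textit{list} $(t_1,\dots,t_r)$ if she ranks these schools first in this order, then $h_i$, and then the other schools in some fixed order. By Lemmas~\ref{lem:hp} and~\ref{lem:guar}, she then receives a school on her list or $h_i$. A profile is \textit{standard} if each main student submits a list of public schools and, for each $w$, each member of $Z_w$ submits $(w)$. There are $K$ standard profiles.

\subsection{Ownership}

The first lemma says that a student who cannot obtain a school cannot take it away from others.

\begin{lemma}\label{lem:noinf}
Fix the reports of all students other than $b$, and let $w\neq h_b$ be a real school outside $b$'s menu. Suppose that $j$ ranks $w$ first, and receives $w$ when $b$ submits $(w)$. Then $j$ receives $w$ whatever $b$ reports.
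\end{lemma}

\begin{proof}
The claim is clear if $w=h_j$, so assume $w\neq h_j$. Write $\varphi(\cdot,\cdot)$ for the outcome as a function of the reports of $b$ and $j$, and let $\succ_j$ be $j$'s given report. Let $\succ_b^0$ be the list $(w)$, let $\succ_j^1$ be $(w,h_b)$, and let $\succ_j^2$ be $(h_b,w)$.

Let $\mu=\varphi(\succ_b^0,\succ_j)$, so that $\mu(b)=h_b$ and $\mu(j)=w$. By strategy-proofness and non-bossiness,
\begin{equation}\label{eq:one}
\varphi(\succ_b^0,\succ_j^1)=\mu.
\end{equation}
Let $\mu'=\varphi(\succ_b^0,\succ_j^2)$. Since $w$ is in $j$'s menu, $\mu'(j)$ is $h_b$ or $w$. If it were $w$, then $\mu'=\mu$, and $b$ and $j$ would both gain from a swap. Hence $\mu'(j)=h_b$, which forces $\mu'(b)=w$.

Now suppose that $j$ does not receive $w$ at $(\succ_b,\succ_j)$ for some $\succ_b$. Let $\succ_b^1$ be $\succ_b$ with $w$ moved to the top. When $j$ reports $\succ_j$, the school $w$ is outside $b$'s menu, so $\varphi(\succ_b^1,\succ_j)=\varphi(\succ_b,\succ_j)$. When $j$ reports $\succ_j^2$, it is in $b$'s menu, so $\varphi(\succ_b^1,\succ_j^2)=\mu'$. Thus, when $b$ reports $\succ_b^1$, the menu of $j$ contains $h_b$ but not $w$. By strategy-proofness and non-bossiness, $\varphi(\succ_b^1,\succ_j^1)=\mu'$. So $b$ can obtain $w$ when $j$ reports $\succ_j^1$. This contradicts \eqref{eq:one}, where she ranks $w$ first and receives $h_b$.
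\end{proof}

\begin{lemma}\label{lem:owner}
Let $w$ be $s$ or one of the schools $d_y$, and let $c$ be its capacity. Fix lists of public schools for a set $F$ of main students. Suppose that fewer than $c$ of these lists contain $w$, and that those lists begin with $w$. Then there is a student $a$, either a main student outside $F$ or a member of $Z_w$, who receives $w$ at every standard profile at which $F$ submits the fixed lists and $a$ ranks $w$ first.
\end{lemma}

\begin{proof}
Since $c\leq m$ and $|Z_w|>mK$, some $z\in Z_w$ receives $w$ at no standard profile. We find $a$ by letting students compete for $z$'s private school.

A \textit{contestant} is a student who submits $(h_z,w)$. A \textit{contest} is a profile with the following reports. The students in $F$ submit their fixed lists. Student $z$ and the members of the sets $Z_{w'}$ with $w'\neq w$ submit their standard lists. All members of $Z_w\setminus\{z\}$ are contestants. Each main student outside $F$ either is a contestant or submits a list of public schools that omits $w$.

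\medskip
\noindent\textit{Step 1: $z$ receives $w$ at every contest, and also when one contestant submits $(h_z)$ instead.}\quad
Otherwise $z$ receives $h_z$, and $w$ is full by efficiency. Fewer than $c$ of the students at $w$ are in $F$, so one of them is a contestant. She and $z$ would both gain from a swap.

\medskip
Consider the contest at which all main students outside $F$ are contestants. By Step~1 and efficiency, $h_z$ goes to a contestant. Call her $a$.

\medskip
\noindent\textit{Step 2: $a$ receives $h_z$ at every contest at which she is a contestant.}\quad
Any such contest can be reached from the one just considered by changing the reports of main contestants $b\neq a$, one at a time. Suppose that $a$ receives $h_z$ before $b$'s report is changed. Then $h_z$ is outside $b$'s menu. If $b$ submits $(h_z)$, then by Step~1 and efficiency $h_z$ goes to some other contestant $a'$. By Lemma~\ref{lem:noinf}, $a'$ receives $h_z$ whatever $b$ reports. Taking $b$'s report before the change shows that $a'=a$. So $a$ receives $h_z$ after the change as well.

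\medskip
\noindent\textit{Step 3: $a$ has the stated property.}\quad
Suppose that at some standard profile $F$ submits the fixed lists and $a$ ranks $w$ first but does not receive it. Replace her list by $(w)$, and let $\mu$ be the outcome. Then $\mu(a)=h_a$, and $w$ is full by efficiency. Next, replace the list of each main student $i\notin F\cup\{a\}$ by $(\mu(i))$, or by the empty list if $\mu(i)=h_i$. Making these changes one at a time leaves the outcome at $\mu$. Call the resulting profile $L$.

The profile $L$ is standard, so $z\notin\mu(w)$. At $L$, all $c$ students in $\mu(w)$ rank $w$ first, and $w$ is outside $a$'s menu. By Lemma~\ref{lem:noinf}, they keep $w$ whatever $a$ reports. So $z$ does not receive $w$ at the profile $L'$ obtained from $L$ by letting $a$ submit $(h_z,w)$.

Now take the contest obtained from $L$ by making contestants of $a$, of $Z_w\setminus\{z\}$, and of the main students in $\mu(w)\setminus F$. By Steps~1 and~2, $z$ receives $w$ and $a$ receives $h_z$. Let the contestants other than $a$ switch to $(w)$, one at a time. None of them has $h_z$ in her menu when she switches, so her school does not change, and neither does the assignment. The final profile is $L'$, and $z$ receives $w$ there. This is a contradiction.
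\end{proof}

\subsection{The contradiction}

Call a standard profile \textit{regular} if, for each $y\in I$, all members of $N_y$ submit $(d_y)$.

\begin{lemma}\label{lem:park}
At every regular profile at which $y$ submits $(d_y)$, school $d_y$ is filled by $y$ and $N_y$.
\end{lemma}

\begin{proof}
Student $y$ receives $d_y$ by Lemma~\ref{lem:guar}\textit{(a)}. For $G\subseteq N_y$, let
\[
F(G)=\{y\}\cup G\cup\bigcup_{y'\neq y}N_{y'}.
\]
Fix the list $(d_y)$ for $y$ and the members of $G$, and the list $(d_{y'})$ for the members of each other $N_{y'}$. Say that $G$ is \textit{secure} if all its members receive $d_y$ at every standard profile at which $F(G)$ submits these lists. The empty set is secure, and we must show that $N_y$ is. It is enough to show that any secure $G\neq N_y$ can be enlarged.

The school $d_y$ appears on $1+|G|<m$ of the fixed lists. Apply Lemma~\ref{lem:owner} with $w=d_y$ and $F=F(G)$, and let $a$ be the student it provides. If $a\in N_y\setminus G$, then $G\cup\{a\}$ is secure and we are done.

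Otherwise $a\in I\setminus\{y\}$ or $a\in Z_{d_y}$. Let $k=a$ in the first case, and let $k$ be any member of $I\setminus\{y\}$ in the second. Consider the regular profile at which $y$ and $k$ submit $(d_y)$ and the other members of $I$ submit $(e_{yk})$. By Lemma~\ref{lem:guar}\textit{(a)}, these $m-2$ students fill $e_{yk}$, whatever the others report. If any $n\in N_y$ switched to $(d_y,e_{yk})$, she would therefore receive $d_y$, by Lemma~\ref{lem:guar}\textit{(b)}. By strategy-proofness, she receives $d_y$ without switching. So $d_y$ is filled by $y$ and $N_y$. Student $a$ ranks $d_y$ first and does not receive it, contrary to Lemma~\ref{lem:owner}.
\end{proof}

For $Q\subseteq I$ with $|Q|=q+1$, let $L^Q$ be the regular profile at which the members of $Q$ submit $(s)$ and each $y\in I\setminus Q$ submits $(d_y)$. We claim that
\begin{equation}\label{eq:follow}
\text{at $L^Q$, school $s$ is filled by $C(Q)$.}
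\end{equation}
Take $x\in C(Q)$, and let her switch to a list consisting of $s$ followed by the schools $d_y$ with $y\in I\setminus Q$. By Lemma~\ref{lem:guar}\textit{(c)}, she receives one of these schools. The new profile is still regular, so by Lemma~\ref{lem:park} she receives none of the schools $d_y$. Hence $s$ is in her menu, and she receives it at $L^Q$. Since $|C(Q)|=q$, this proves \eqref{eq:follow}.

Finally, apply Lemma~\ref{lem:owner} with $w=s$ and with $F$ the set of all main students outside $R$. The members of $P$ submit $(s)$, each $y\in I\setminus(P\cup R)$ submits $(d_y)$, and the members of each $N_y$ submit $(d_y)$. The lemma applies because $|P|<q$. It provides a student $a\in R\cup Z_s$.

Let $Q=Q_a$ if $a\in R$, and let $Q=Q_b$ for an arbitrary $b\in R$ if $a\in Z_s$. By \eqref{eq:Q}, the students in $F$ submit their fixed lists at $L^Q$, and $a$ ranks $s$ first. So $a$ receives $s$ at $L^Q$. But $a\notin C(Q)$, which contradicts \eqref{eq:follow}. \qed

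\section{Proof of Proposition \ref{prop:one}}\label{app:one}

Let $s^*$ be the school with the arbitrary choice function. Give it an order on students that puts the members of $C_{s^*}(I)$ first. The other real schools use their priority orders. Arrange the real schools in a sequence that begins with $s^*$.

Let $D\subseteq I$, and let $v$ be a vector of integers $0\leq v_s\leq q_s$, one for each real school, with $\sum_s v_s\leq|I\setminus D|$. Let the schools pick in sequence from $I\setminus D$, each taking its $v_s$ highest students among those not yet picked. Let $X_D(v)$ be the set of students picked. It has two properties.

\begin{itemize}
\item[\textit{(i)}] If $v\leq v'$, then $X_D(v)\subseteq X_D(v')$. Indeed, by induction along the sequence, each school faces a smaller pool under $v'$. A student it picks under $v$ has, under $v'$, either been picked already or is among its $v'_s$ highest.
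\item[\textit{(ii)}] If $k\notin X_D(v)\cup D$, then $X_{D\cup\{k\}}(v)=X_D(v)$.
\end{itemize}

Write $\mathbf 1_B$ for the indicator vector of a set $B$ of real schools. We define a pointing algorithm with states $(D,v)$. Here $D$ is the set of students who have left for $s_0$, and $v$ counts the seats given away. The remaining students are those outside $D\cup X_D(v)$. Each open real school $t$ points to the one student in $X_D(v+\mathbf 1_{\{t\}})\setminus X_D(v)$.

When a student $k$ leaves for $s_0$, the state becomes $(D\cup\{k\},v)$. By \textit{(ii)}, this describes the remaining students correctly, and any school that pointed to another student still does so. When a cycle with a set $B$ of real schools is cleared, the state becomes $(D,v+\mathbf 1_B)$. By \textit{(i)}, the $|B|$ students in the cycle lie in $X_D(v+\mathbf 1_B)\setminus X_D(v)$. This set has $|B|$ members, so the remaining students are again described correctly. If $t\notin B$ pointed to a student $j$ outside the cycle, then $j\in X_D(v+\mathbf 1_B+\mathbf 1_{\{t\}})$ by \textit{(i)}, so $t$ still points to $j$. Thus (A1) holds, and (A2) is immediate. By Lemma~\ref{lem:point}, the mechanism is efficient and group strategy-proof.

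Let $(D,v)$ be the state at which student $i$ leaves, and let $U$ be the set of schools she prefers to her assignment. Every $t\in U$ is real and has $v_t=q_t$. For $t\in U\setminus\{s^*\}$, let $J_t$ be the students that $t$ picks in forming $X_D(v)$. They all have higher priority than $i$, who was not picked. If $s^*\in U$, let $J_{s^*}=C_{s^*}(I)$. Each of its members is in $D$ or is picked by $s^*$. So $J_{s^*}$ does not contain $i$ and is disjoint from the other sets $J_t$. By consistency, $C_{s^*}(J_{s^*}\cup\{i\})=J_{s^*}$.

Every $t\in U$ therefore rejects $i$ at the assignment that gives $J_t$ to each $t\in U$ and places everyone else at $s_0$. By Lemma~\ref{lem:hp}, the outcome is incontestable. \qed

\end{document}
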